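# A counting proof that self-dual $\mathcal S_X$-structures are tortile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Brightwell and Turner's *Homotopy quantum field theories and tortile structures*. Duals come from a triangular matrix: if the natural candidate $V$ for the dual of a simple object $U$ fails, then $V\otimes U^{\otimes(n+1)}$ contains $n+1$ copies of $U^{\otimes n}$ for every $n$, which contradicts finiteness. The other axioms follow from uniqueness of mapping classes and uniqueness of duals.

## 1. Known results and what is new

Tillmann [Ti] showed that a representation of the surface 2-category gives a finite semisimple balanced category with a weak duality. Brightwell and Turner [BT] added a background space $X$. Their main result, Theorem 4.1, says that a self-dual representation gives a tortile category, so that the duals are rigid.

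Their proof transports Tillmann's involution through the structure by a series of large diagrams. Its rigidity step [BT, Proposition 4.2] appeals to natural isomorphisms $\operatorname{Hom}(U\otimes W,Y)\cong\operatorname{Hom}(W,U^*\otimes Y)$. Such isomorphisms alone do not imply rigidity [HZ], so that step needs a further argument. The corresponding question for modular functors was left open by Bakalov and Kirillov [BK, Remark 5.3.7].

The simplest argument I know in the literature is that of Etingof and Penneys [EP]. They consider Cauchy complete braided categories with finite-dimensional morphism spaces and $\operatorname{End}(\mathbf 1)=k$. They prove that an indecomposable $U$ is rigid if $\mathbf 1$ is a summand of some $V\otimes U$ and $\dim\operatorname{End}(U^{\otimes n})<n!$ for some $n$. Their proof lifts all $n!$ permutations to braids. If certain curls vanish, a normal form for these braids and a pairing that closes all $n$ strands show that the lifts are linearly independent.

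McRae's non-semisimple extension [Mc] uses the same $n!$ braids. A proof by Henriques along the lines of Huang's argument is reported in [EP]. For categories graded by a finite group, rigidity is obtained by a further step, from the neutral component [DM] or from the equivariantization [Xu].

**What is new.**

1. The $n!$ braids, their normal form and the $n$-fold closure are replaced by $n+1$ braidings and the closure of one strand. The required vanishing follows from one use of naturality and one hexagon. The argument applies directly to crossed categories, including those with an infinite group or a non-simple unit.
2. All the geometric identities are proved at once, by giving the boundary circles free labels.
3. Tillmann's involution and its compatibility diagrams are not needed. Self-duality is used only for the disc and for cylinders.

The curl, and the idea that its vanishing forces excessive growth, are due to [EP]. I do not reprove their non-semisimple results. The use of the bent cylinder for semisimplicity and for the ribbon identity is due to [Ti]. Item 2 is a form of the faithfulness of Artin's action of braids on a free group [Ar].

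From [BT] we take only the definitions. Beyond elementary category theory and topology, the only result we quote is the Alexander method, stated in Section 4.

## 2. Definitions and the theorem

The field $k$ is algebraically closed, of any characteristic. Categories and functors are $k$-linear. We write $\otimes$ for the product called $*$ in [BT], and $U^n$ for $U^{\otimes n}$. The associator and unitors $a,l,r$ are suppressed in formulas.

### Categories

A *balanced $\pi$-category* is a monoidal category $\mathcal A=\bigsqcup_{\alpha\in\pi}\mathcal A_\alpha$, with $\mathcal A_\alpha\otimes\mathcal A_\beta\subset\mathcal A_{\alpha\beta}$, equipped with the following data.

* An action $U\mapsto{}^\gamma U$ of $\pi$ by strict monoidal automorphisms, taking $\mathcal A_\alpha$ to $\mathcal A_{\gamma\alpha\gamma^{-1}}$.
* Natural isomorphisms $s_{U,V}:U\otimes V\to{}^\alpha V\otimes U$ and $\theta_U:U\to{}^\alpha U$ for $U\in\mathcal A_\alpha$, preserved by the action.

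For $U\in\mathcal A_\alpha$ and $V\in\mathcal A_\beta$ one requires

$$s_{U\otimes V,W}=(s_{U,{}^\beta W}\otimes1)(1\otimes s_{V,W}),\qquad s_{U,V\otimes W}=(1\otimes s_{U,W})(s_{U,V}\otimes1),\tag{1}$$

$$\theta_{\mathbf 1}=1,\qquad \theta_{U\otimes V}=s_{{}^{\alpha\beta}V,{}^\alpha U}\,(\theta_{{}^\alpha V}\otimes\theta_U)\,s_{U,V}.\tag{2}$$

The hexagons (1) imply $s_{\mathbf 1,U}=s_{U,\mathbf 1}=1_U$. *Semisimple Artinian* means that each $\mathcal A_\alpha$ is semisimple with finitely many isomorphism classes of simple objects, each having endomorphism algebra $k$.

A *dual* of $U$ is an object $U^*$ with maps $b_U:\mathbf 1\to U^*\otimes U$ and $d_U:U\otimes U^*\to\mathbf 1$ such that

$$(d_U\otimes1)(1\otimes b_U)=1_U,\qquad(1\otimes d_U)(b_U\otimes1)=1_{U^*}.$$

The transpose of $f:U\to W$ is the unique $f^*:W^*\to U^*$ with

$$(f^*\otimes1)\,b_W=(1\otimes f)\,b_U.\tag{3}$$

A *lax tortile $\pi$-category* is a balanced $\pi$-category with duals and natural isomorphisms $c_{\gamma,U}:({}^\gamma U)^*\to{}^\gamma(U^*)$. These must carry $b_{{}^\gamma U},d_{{}^\gamma U}$ to ${}^\gamma b_U,{}^\gamma d_U$, and satisfy the ribbon identity

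$$(\theta_U)^*=\theta_{{}^\alpha(U^*)}\,c_{\alpha,U}\qquad(U\in\mathcal A_\alpha).\tag{4}$$

A *$G$-action* on an ordinary balanced category is an action $U\mapsto gU$ with $gU\otimes V=g(U\otimes V)=U\otimes gV$ on objects and morphisms. Applying $g$ to a component of $a,l,r,s$ or $\theta$ must agree with applying it to any one argument of that component. The category is *tortile with lax $G$-action* if it also has duals, $(\theta_U)^*=\theta_{U^*}$, and there are natural isomorphisms $h_{g,U}:(gU)^*\to g^{-1}(U^*)$ carrying $b_{gU},d_{gU}$ to $b_U,d_U$.

### Surfaces

Let $X$ be a based space. The monoidal 2-category $\mathcal S_X$ of [BT, §1] is as follows.

* Objects are finite lists of based loops in $X$.
* 1-morphisms are cobordisms $\Sigma\subset\mathbb R^2\times[0,t]$ with a map $\xi:\Sigma\to X$.
* 2-morphisms $(\Sigma,\xi)\Rightarrow(\Sigma_1,\xi_1)$ are isotopy classes of orientation-preserving diffeomorphisms $T$, fixed near the boundary, with $\xi_1T\simeq\xi$ rel boundary.

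Two 1-morphisms are identified if they differ by a homotopy of $\xi$ rel boundary, by rescaling heights, or by shifting pieces horizontally. Thus straight cylinders can be absorbed, disjoint pieces slide past each other and through the crossed pair of cylinders $\tau$, and $\tau^2=1$.

An *$\mathcal S_X$-structure* is a monoidal 2-functor $F$ from $\mathcal S_X$ to idempotent-complete additive categories, with tensor product $\boxtimes$, that sends $\tau$ to the flip. The empty list goes to the category $\mathrm{vec}$ of finite-dimensional vector spaces. Choose a loop in each class $\alpha\in\pi_1X$, constant for $\alpha=1$, and let $\mathcal A_\alpha$ be its image under $F$.

Let $\widehat\Sigma$ be the reflection of $\Sigma$ in a horizontal plane. *Lax self-duality with respect to hom* [BT, Definition 2.3] consists of natural isomorphisms

$$N_\Sigma:\operatorname{Hom}(F(\Sigma)U,W)\to\operatorname{Hom}(U,F(\widehat\Sigma)W)$$

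that are compatible with composition of surfaces. For a straight cylinder $\Sigma$, the map $N_\Sigma$ must be given by applying the functor $F(\Sigma)^{-1}$. The definition also asks for compatibility with disjoint unions and diffeomorphisms, which we shall not use.

**Theorem** ([BT, Theorem 4.1]). *Let $F$ be an $\mathcal S_X$-structure that is lax self-dual with respect to hom.*

*(a) If $X=K(\pi,1)$ for a discrete group $\pi$, then $\mathcal A=\bigsqcup_\alpha\mathcal A_\alpha$ is a semisimple Artinian lax tortile $\pi$-category.*

*(b) For any $X$, the category $\mathcal A_1$ is a semisimple Artinian tortile category with lax $\pi_2X$-action.*

## 3. Duals by counting

**Proposition 1.** *Let $\mathcal A$ be a semisimple Artinian balanced $\pi$-category. Let $U\in\mathcal A_\alpha$ and $V\in\mathcal A_{\alpha^{-1}}$ be simple, and let $b:\mathbf 1\to V\otimes U$ be nonzero. Then there is a map $d$ such that $(V,b,d)$ is a dual of $U$.*

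*Proof.* By semisimplicity, choose $e:V\otimes U\to\mathbf 1$ with $beb=b$. Since $(1_V\otimes1_U\otimes eb)\,b=beb=b$, the scalar $1_U\otimes eb\in\operatorname{End}(U)$ equals $1$. Naturality of $s_{\mathbf 1,U}$ then gives

$$eb\otimes1_U=1_U.\tag{5}$$

For $f:U\otimes W\to U\otimes Y$, close the first strand by setting

$$\operatorname{tr}(f)=(e\otimes1_Y)(1_V\otimes f)(b\otimes1_W):W\to Y.$$

Let a prime denote the action of $\alpha^{-1}$, and put

$$t_W=s_{U,W'}:U\otimes W'\to W\otimes U.$$

The twist gives $U'\cong U$. The *curl* is $\kappa=\operatorname{tr}(t_U):U'\to U$.

**Step 1: the curl is nonzero.** Suppose $\kappa=0$, and fix $n\ge1$. For $0\le i\le n$, put $W_i=(U')^i\otimes U^{n-i}\cong U^n$. Moving the first strand past the next $i$ strands gives an isomorphism

$$B_i=t_{U^i}\otimes1_{U^{n-i}}:U\otimes W_i\to U^{n+1}.$$

The maps $(1_V\otimes B_i)(b\otimes1)$ and $(e\otimes1)(1_V\otimes B_j^{-1})$ assemble into

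$$\bigoplus_{i=0}^nW_i\longrightarrow V\otimes U^{n+1}\longrightarrow\bigoplus_{j=0}^nW_j.$$

The composite has matrix $M_{ji}=\operatorname{tr}(B_j^{-1}B_i)$. By (5), its diagonal entries are identities.

Let $j<i$. Then $B_j^{-1}$ involves only the first $i$ factors, so $B_j^{-1}=f\otimes1_{U^{n+1-i}}$ for some $f:U^i\to U\otimes Y$. Naturality and the second hexagon give

$$(f\otimes1_U)\,t_{U^i}=t_{U\otimes Y}\,(1_U\otimes f')=(1_U\otimes t_Y)(t_U\otimes1_{Y'})(1_U\otimes f').$$

Only the middle factor on the right involves the first strand. Therefore

$$M_{ji}=\bigl(t_Y\,(\kappa\otimes1_{Y'})\,f'\bigr)\otimes1_{U^{n-i}}=0.$$

So $M$ is unitriangular, hence invertible, and

$$(U^n)^{\oplus(n+1)}\ \text{ is a direct summand of }\ V\otimes U^{n+1}.\tag{6}$$

Put $Z=V\otimes U\in\mathcal A_1$. We have $V\otimes U\cong U'\otimes V\cong U\otimes V$, so tensoring (6) with $V^n$ shows that $Z^{n+1}$ contains $n+1$ copies of $Z^n$. Let $\ell$ count simple summands with multiplicity. Let $L$ be the maximum of $\ell(Z\otimes S)$ over the finitely many simple objects $S$ of $\mathcal A_1$. Then

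$$(n+1)\,\ell(Z^n)\le\ell(Z^{n+1})\le L\,\ell(Z^n).$$

By (5), $U$ is a summand of $Z\otimes U$, hence of $Z^n\otimes U$, so $Z^n\ne0$. Thus $n+1\le L$ for every $n$, a contradiction.

**Step 2: straightening the curl.** Since $U'$ and $U$ are simple, $\kappa$ is invertible. The first hexagon and naturality give

$$(s_{V,U}\otimes1_U)(1_V\otimes t_U)(b\otimes1_{U'})=s_{V\otimes U,U'}\,(b\otimes1_{U'})=1_{U'}\otimes b.$$

Hence $\kappa=(e\,s_{V,U}^{-1}\otimes1_U)(1_{U'}\otimes b)$. It follows that

$$d=e\,s_{V,U}^{-1}\,(\kappa^{-1}\otimes1_V):U\otimes V\to\mathbf 1$$

satisfies $(d\otimes1_U)(1_U\otimes b)=1_U$. This identity shows that the scalar $z=(1_V\otimes d)(b\otimes1_V)\in\operatorname{End}(V)$ satisfies

$$(z\otimes1_U)\,b=(1_V\otimes d\otimes1_U)(b\otimes b)=b.$$

So $z=1$. ∎

## 4. The balanced structure

In Sections 4 and 5, $X=K(\pi,1)$ and $F$ is any $\mathcal S_X$-structure. Paths are composed from right to left.

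Consider a connected surface with nonempty boundary and prescribed boundary loops in $X$. Since $X$ is aspherical, an extension to the surface, up to homotopy rel boundary, is the same as a homomorphism from its fundamental groupoid to $\pi$ with the prescribed boundary values. Here the groupoid is taken on the base points of the boundary circles. We call the image of a path its *label*.

We use three surfaces, as in [BT, §3].

* $D$ is the disc with one output, mapped constantly.
* $I_\gamma$ is the cylinder whose vertical arc $p$ has label $\gamma$. It goes from $\alpha$ to $\gamma\alpha\gamma^{-1}$. We write $I=I_1$.
* $P$ is the pair of pants from $(\alpha,\beta)$ to $\alpha\beta$ whose standard arcs $p_1,p_2$, from the inputs to the output, have label $1$. If $\partial_i$ are its input loops and $x_i=p_i\partial_ip_i^{-1}$, its output loop is $x_1x_2$.

Comparing labels gives equalities of 1-morphisms

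$$I_\gamma I_\delta=I_{\gamma\delta},\qquad I_\gamma P=P(I_\gamma\sqcup I_\gamma),\qquad I_\gamma D=D,\qquad\widehat DI_\gamma=\widehat D.\tag{7}$$

Define

$$\otimes=F(P),\qquad\mathbf 1=F(D)(k),\qquad{}^\gamma(-)=F(I_\gamma),\qquad\varepsilon=F(\widehat D):\mathcal A_1\to\mathrm{vec}.$$

By (7), this is an action of $\pi$ that preserves $\otimes$, $\mathbf 1$ and $\varepsilon$.

Next fix five diffeomorphisms, independently of $\pi$ and of all labels.

* For $a,l,r$, take the diffeomorphisms $P(P\sqcup I)\to P(I\sqcup P)$, $P(D\sqcup I)\to I$ and $P(I\sqcup D)\to I$ that match the standard arcs from the inputs to the output.
* For $s$, take the half twist $P\to P\tau$ that carries $p_1$ and $x_1p_2$ to the standard arcs from the first and second inputs. These two paths have labels $1$ and $\alpha$, so this is a 2-morphism $P\Rightarrow P(I_\alpha\sqcup I)\tau$.
* For $\theta$, take the Dehn twist of the cylinder that carries $p\partial$ to $p$, where $\partial$ is the input loop. This is a 2-morphism $I\Rightarrow I_\alpha$.

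Applying $F$ gives natural isomorphisms $a,l,r,s,\theta$ of the required types.

To verify the axioms we use the Alexander method [FM, §2.3] in the following form. Let $T$ be a diffeomorphism of a compact connected oriented surface with nonempty boundary, fixed near the boundary. If $T$ preserves every arc with ends on the boundary up to homotopy rel endpoints, then $T$ is isotopic to the identity rel boundary.

**Lemma 2.** *Let $\Sigma$ be connected with nonempty boundary, and let $\xi:\Sigma\to X$ be injective on $\pi_1$. Then any two 2-morphisms with source $(\Sigma,\xi)$ and the same target are equal.*

*Proof.* They differ by an automorphism $T$ of $(\Sigma,\xi)$. For any arc $q$ with ends on the boundary, $\xi Tq\simeq\xi q$ rel endpoints. Injectivity gives $Tq\simeq q$, and the Alexander method applies. ∎

**Proposition 3.** *$\mathcal A$ is a balanced $\pi$-category. Moreover, for $V\in\mathcal A_{\alpha^{-1}}$ and $U\in\mathcal A_\alpha$,*

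$$\varepsilon(\theta_{{}^\alpha V}\otimes1_{{}^\alpha U})=\varepsilon(1_V\otimes\theta_U)\tag{8}$$

*as maps from $\varepsilon({}^\alpha V\otimes{}^\alpha U)=\varepsilon(V\otimes U)$ to $\varepsilon(V\otimes{}^\alpha U)$.*

*Proof.* We must check the pentagon, the triangle, (1), (2), the invariance of $a,l,r,s,\theta$ under each $\gamma$, and (8).

In each case, the two sides are the images under $F$ of 2-morphisms pasted from our five diffeomorphisms. By (7) and the sliding relations, these 2-morphisms have the same source and the same target, for every group and every choice of degrees. This is the same computation that shows the axiom to be well formed. For example, in (2) it reads

$$P(I_{\alpha\beta\alpha^{-1}}\sqcup I)\,\tau\,(I_{\alpha\beta}\sqcup I_\alpha)\,\tau=P(I_{\alpha\beta}\sqcup I_{\alpha\beta})=I_{\alpha\beta}P.$$

The two 2-morphisms are therefore equal exactly when their underlying diffeomorphisms are isotopic. That question does not involve $F$, the group or the degrees. We may settle it using any convenient group and degrees.

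For (8), the source is the annulus $\widehat DP$. Take the infinite cyclic group generated by $\alpha$. In every other case, the source is a disc with zero or more holes. Take a free group in which the degrees of the holes, and $\gamma$ if it occurs, are distinct free generators. In all cases the map on the source is injective on $\pi_1$, so Lemma 2 gives the equality. ∎

## 5. Semisimplicity

**Proposition 4.** *$\mathcal A$ is semisimple Artinian. For every nonzero $U\in\mathcal A_\alpha$ there is a simple $V\in\mathcal A_{\alpha^{-1}}$ with $\varepsilon(V\otimes U)\ne0$.*

*Proof.* Let $C$ be the bent cylinder with no inputs and outputs $(\alpha,\alpha^{-1})$, with connecting arc labelled $1$. The composite $(I\sqcup\widehat DP)(C\sqcup I)$ is a cylinder from $\alpha$ to $\alpha$ with connecting arc labelled $1$. So $F$ sends it to a functor isomorphic to the identity of $\mathcal A_\alpha$.

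The object $F(C)(k)\in\mathcal A_\alpha\boxtimes\mathcal A_{\alpha^{-1}}$ is a summand of a finite sum $\bigoplus Q_i\boxtimes R_i$. It is therefore a summand of $Q\boxtimes R$, where $Q=\bigoplus Q_i$ and $R=\bigoplus R_i$. Put $H=\varepsilon(R\otimes-):\mathcal A_\alpha\to\mathrm{vec}$. We obtain natural maps

$$U\xrightarrow{\ \iota_U\ }H(U)\otimes_kQ\xrightarrow{\ \mu_U\ }U,\qquad\mu_U\iota_U=1_U.$$

In particular $H$ is faithful, so morphism spaces are finite-dimensional. Since idempotents split, every object is a finite sum of indecomposables.

Given $f:U\to W$, choose a linear map $\lambda:H(W)\to H(U)$ with $H(f)\lambda H(f)=H(f)$. Put $f^+=\mu_U(\lambda\otimes1_Q)\iota_W$. By naturality,

$$ff^+f=\mu_W\bigl(H(f)\lambda H(f)\otimes1_Q\bigr)\iota_U=\mu_W\bigl(H(f)\otimes1_Q\bigr)\iota_U=f.$$

If $U,W$ are indecomposable and $f\ne0$, then $f^+f$ and $ff^+$ are nonzero idempotents, hence identities. So every nonzero map between indecomposables is invertible. Their endomorphism algebras are finite-dimensional division algebras, hence equal to $k$. This proves semisimplicity.

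The map $\iota$ shows that every simple object occurs in $Q$, so there are finitely many up to isomorphism. Finally, $U\ne0$ implies $H(U)\ne0$, so some simple summand $V$ of $R$ has $\varepsilon(V\otimes U)\ne0$. ∎

## 6. Proof of the theorem

### Part (a)

Self-duality for the disc gives a natural isomorphism

$$\nu=N_D:\operatorname{Hom}(\mathbf 1,-)\to\varepsilon.$$

Since $I_\gamma D=D$, compatibility with composition gives $N_D=N_D\circ N_{I_\gamma}$. The map $N_{I_\gamma}$ applies the action of $\gamma^{-1}$. Hence

$$\nu({}^\gamma f)=\nu(f)\qquad\text{for all }f:\mathbf 1\to Z.\tag{9}$$

The existence of such a $\nu$ is all that we use of self-duality.

**Duals.** By Propositions 3 and 4, $\mathcal A$ is a semisimple Artinian balanced $\pi$-category. By Proposition 4 and $\nu$, every simple $U$ admits a nonzero map $\mathbf 1\to V\otimes U$ with $V$ simple. Proposition 1 gives $U$ a dual. Taking direct sums gives every object a dual.

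**The maps $c$.** Any two duals of an object are related by a unique isomorphism matching their maps $b$ and $d$, namely the transpose of the identity. These comparison isomorphisms commute with transposes, because transposition is functorial.

The action is strict monoidal, so $({}^\gamma(U^*),{}^\gamma b_U,{}^\gamma d_U)$ is a dual of ${}^\gamma U$. By (3), the transpose of ${}^\gamma f$ with respect to these duals is ${}^\gamma(f^*)$. The comparison isomorphisms $c_{\gamma,U}:({}^\gamma U)^*\to{}^\gamma(U^*)$ are therefore natural and match $b$ and $d$ as required.

**The ribbon identity.** Let $U\in\mathcal A_\alpha$ and $V=U^*$. Naturality of $\nu$, together with (8) and (9), gives

$$\nu\bigl((\theta_{{}^\alpha V}\otimes1)\,{}^\alpha b_U\bigr)=\varepsilon(\theta_{{}^\alpha V}\otimes1)\,\nu({}^\alpha b_U)=\varepsilon(1\otimes\theta_U)\,\nu(b_U)=\nu\bigl((1\otimes\theta_U)\,b_U\bigr).$$

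Cancel $\nu$ and substitute ${}^\alpha b_U=(c_{\alpha,U}\otimes1)\,b_{{}^\alpha U}$. This gives

$$(\theta_{{}^\alpha V}\,c_{\alpha,U}\otimes1)\,b_{{}^\alpha U}=(1\otimes\theta_U)\,b_U.$$

By (3), this is exactly (4). Part (a) is proved.

### Part (b)

Restrict $F$ to surfaces mapped constantly to the base point. This is a self-dual structure over a point, which is a $K(1,1)$. By part (a), $\mathcal A_1$ is a semisimple Artinian tortile category.

**The action.** For a connected surface $\Sigma$ and $g\in\pi_2X$, let $\Sigma^g$ carry the map that represents $g$ on a small oriented interior disc and is constant elsewhere. Any two such discs are isotopic, so the position of the disc does not matter. Two discs representing $g_1$ and $g_2$ can be merged into one representing $g_1g_2$. Hence $gU=F(I^g)(U)$ defines an action of $\pi_2X$. It is the action defined in [BT].

Attaching $I^g$ to any one boundary circle of the constantly mapped $\Sigma$ gives $\Sigma^g$. For $\Sigma=P$ this says

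$$gU\otimes V=g(U\otimes V)=U\otimes gV$$

on objects and morphisms. Likewise, let $T:\Sigma\Rightarrow\Sigma_1$ be a 2-morphism of constantly mapped connected surfaces. Attaching $I^g$ at any one boundary circle gives the same 2-morphism $T:\Sigma^g\Rightarrow\Sigma_1^g$. Applied to our five diffeomorphisms, this gives the required compatibility with $a,l,r,s,\theta$.

**The maps $h$.** We have $g^{-1}(U^*)\otimes gU=U^*\otimes U$ and $gU\otimes g^{-1}(U^*)=U\otimes U^*$. The triple $(g^{-1}(U^*),b_U,d_U)$ is a dual of $gU$, because its two duality identities are the images under $g$ and $g^{-1}$ of those for $U$.

For $f:U\to W$, moving $g$ across the tensor sign gives

$$\bigl(g^{-1}(f^*)\otimes1_{gW}\bigr)b_W=(f^*\otimes1_W)\,b_W=(1_{U^*}\otimes f)\,b_U=\bigl(1_{g^{-1}(U^*)}\otimes gf\bigr)b_U.$$

So the transpose of $gf$ with respect to these duals is $g^{-1}(f^*)$. The comparison isomorphisms $h_{g,U}:(gU)^*\to g^{-1}(U^*)$ are therefore natural and carry $b_{gU},d_{gU}$ to $b_U,d_U$. This proves part (b). ∎

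**Remark.** Our duals satisfy $\varepsilon(U^*\otimes-)\cong\operatorname{Hom}(\mathbf 1,U^*\otimes-)\cong\operatorname{Hom}(U,-)$. This property characterizes Tillmann's involution, so they are isomorphic to the objects $U^*$ used in [BT].

## References

[Ar] E. Artin, *Theory of braids*, Ann. of Math. 48 (1947), 101–126.

[BK] B. Bakalov and A. Kirillov, Jr., *Lectures on Tensor Categories and Modular Functors*, American Mathematical Society, 2001.

[BT] M. Brightwell and P. Turner, *Homotopy quantum field theories and tortile structures*, arXiv:math/0111084.

[DM] T. Deshpande and S. Mukhopadhyay, *Crossed modular categories and the Verlinde formula for twisted conformal blocks*, arXiv:1909.10799.

[EP] P. Etingof and D. Penneys, *Rigidity of non-negligible objects of moderate growth in braided categories*, arXiv:2412.17681.

[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

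[HZ] S. Halbig and T. Zorman, *Duality in monoidal categories*, arXiv:2301.03545.

[Mc] R. McRae, *Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras*, arXiv:2611.17732.

[Ti] U. Tillmann, *$\mathcal S$-structures for $k$-linear categories and the definition of a modular functor*, arXiv:math/9802089.

[Xu] S. Xu, *$G$-crossed braided tensor categories of twisted modules*, arXiv:2610.29130.
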